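\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,width=6.05in,height=8.35in,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[K\"ahler--Einstein metrics of convex bodies]
{Unbounded Ricci curvature for K\"ahler--Einstein metrics of convex bodies}
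\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hessian metric \(D^2\Phi\) attached to a centered convex body
\(K\subset\R^n\) by the equation
\[
        \det D^2\Phi=e^{-\Phi},\qquad D\Phi(\R^n)=\inter K.
\]
Klartag and Kolesnikov conjectured that its Ricci curvature is at most
\(\frac{n-1}{4(n+1)}\), the value for the simplex, and proved this for
\(n=2\).  We show that the conjecture is false in every dimension \(n\ge3\),
and that no finite constant can replace the conjectured one, even for smooth
unconditional bodies.

In dimension three, the Ricci curvature is unbounded above for the bipyramids
over the regular triangle and the regular hexagon.  We find its exact rate of
blow-up at a vertex.  The analysis rests on a sharp bound for the pure second
derivatives of \(\Phi\), obtained from a maximum principle that L.~Wang
introduced for Monge--Amp\`ere equations with drift.
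\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the curvature of entire convex solutions of
\begin{equation}\label{eq:KE}
        \det D^2\Phi=e^{-\Phi},
        \quad D^2\Phi>0,
        \quad D\Phi(\R^n)=\inter K,
\end{equation}
where \(K\subset\R^n\) is a convex body with barycenter at the origin.  A
smooth solution exists and is unique up to translation.  Existence is due to
Wang and Zhu \cite{WZ} for polytopes of toric Fano manifolds.  Berman and
Berndtsson \cite{BB} treated arbitrary \(K\), and Cordero-Erausquin and
Klartag \cite{CK} treated general moment measures.  The Riemannian metric
\[
        h=D^2\Phi
\]
is called the K\"ahler--Einstein metric of \(K\).  It is the quotient by the
compact torus of a K\"ahler--Einstein metric on \((\C^*)^n\), and it is in
general neither complete nor Einstein.  Linearly equivalent bodies give
isometric metrics.

Curvature bounds for metrics of this kind go back to Calabi.  He proved that
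a complete hyperbolic affine sphere has nonpositive Ricci curvature
\cite{Calabi}, and the borderline example is the affine sphere over a simplex.
For Hessian metrics arising from the transport of log-concave measures,
Kolesnikov \cite{Ko} showed that the Bakry--\'Emery tensor is nonnegative.
Klartag \cite{Kl} used the metric \(h\) to derive Poincar\'e-type inequalities
on convex bodies.

When \(K\) is a simplex, \(h\) has constant sectional curvature
\(\frac1{4(n+1)}\).  Klartag and Kolesnikov \cite{KK} conjectured that the
simplex is extremal, that is,
\begin{equation}\label{eq:conj}
        \Ric_h\le\frac{n-1}{4(n+1)}\,h
        \qquad\text{for every }K\subset\R^n.
\end{equation}
They proved \eqref{eq:conj} for \(n=2\) and left the higher dimensions open.
We know of no later result for \(n\ge3\).  Our first theorem decides the
conjecture in all the remaining dimensions.

\begin{thm}\label{thm:main}
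Let \(n\ge3\).
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let \(K_0\subset\R^3\) be the centered right bipyramid over a regular
triangle or a regular hexagon, and let \(K=K_0\times[-1,1]^{n-3}\).  Then
\[
        \sup_{x\in\R^n,\ X\ne0}\frac{\Ric_h(X,X)}{h(X,X)}=+\infty.
\]
\item For every \(M>0\) there is a convex body in \(\R^n\), symmetric in the
coordinate hyperplanes and with smooth boundary of positive Gauss curvature,
for which \(\Ric_h\le Mh\) fails.
\end{enumerate}
\end{thm}

The curvature blows up at a vertex where four facets meet.  To describe this,
write \(y=(t,y_1,y_2)\) and \(x=(x_0,x_1,x_2)\), and set
\[
        \cC=\{|y_1|\le t,\ |y_2|\le t\},
        \quad
        \cC_R=\cC\cap\{t\le R\},
        \quad
        b=(1,0,0).
\]
Let \(\iota(t,y_1,y_2)=(t,-y_1,-y_2)\) and
\(\sigma(t,y_1,y_2)=(t,y_1,-y_2)\), and let these maps act on \(x\) in the
same way.  We consider two conditions on a convex body
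\(\Omega\subset\R^3\).
\begin{enumerate}
\item[(A)] The barycenter of \(\Omega\) is \(b\), \(\iota\Omega=\Omega\), and
\(\Omega\cap\{t\le t_0\}=\cC_{t_0}\) for some \(t_0>0\).
\item[(B)] \(\sigma\Omega\ne\Omega\), and \(\sigma y\in\Omega\) whenever
\(y\in\Omega\) and \(y_1y_2\le0\).
\end{enumerate}
We use the coordinates
\begin{equation}\label{eq:rz}
        r=\Bigl(12\,e^{x_0}\cosh^2\frac{x_1}2\,\cosh^2\frac{x_2}2\Bigr)^{1/3},
        \qquad
        z_i=\tanh\frac{x_i}2\quad(i=1,2).
\end{equation}
The limit \(r\to0\) corresponds to the vertex of \(\Omega\) at the origin.

\begin{thm}\label{thm:vertex}
Assume \textnormal{(A)}.  Let \(\Phi\) solve \eqref{eq:KE} for
\(K=\Omega-b\), translated so that \(\Phi\circ\iota=\Phi\) and
\(\inf(\Phi+x_0)=0\).  Put \(\gamma=\sqrt7-1\).  There is \(c\in\R\) such
that, as \(r\to0\),
\begin{equation}\label{eq:expansion}
        \Phi+x_0=3r+c\,r^\gamma z_1z_2+O(r^2),
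\end{equation}
and, uniformly for \((x_1,x_2)\) in compact sets,
\begin{equation}\label{eq:ricci-rate}
        \frac{\Ric_h(\partial_{x_0},\partial_{x_0})}
             {h(\partial_{x_0},\partial_{x_0})}
        =\frac{c\,\gamma(\gamma-1)(2-\gamma)}{12}\,r^{\gamma-2}z_1z_2+O(1).
\end{equation}
If \textnormal{(B)} also holds, then \(c>0\).
\end{thm}

The function \(3r\) is the potential of the Ricci-flat conifold metric of
Candelas and de la Ossa \cite{CdO}.  The function \(r^\gamma z_1z_2\) is
harmonic on this cone, and its degree lies strictly between \(1\) and \(2\).
The Hessian metric of the cone has zero Ricci curvature in the radial
direction, so this term alone determines the sign in \eqref{eq:ricci-rate}.

For singular metrics on algebraic varieties, convergence to the tangent cone
at a polynomial rate was proved by Hein and Sun \cite{HS}; see also Chiu and
Sz\'ekelyhidi \cite{CS}.  The body \(\Omega\) need not come from a variety,
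and we give a direct proof.  Its main tool is the following estimate.

\begin{thm}\label{thm:hessian}
Let \(n\ge1\), let \(\Phi\) solve \eqref{eq:KE}, and let
\(\ell(y)=\beta+\nu\cdot y\) be nonnegative on \(K\).  Then
\[
        \Phi_{\nu\nu}\le\beta\,\ell(D\Phi)\quad\text{in }\R^n.
\]
\end{thm}

The constant is sharp at the facets of a simplex.  Klartag \cite{Kl} proved
the uniform bound \(\Delta\Phi\le2\max_K|y|^2\).  We need the pointwise form
above because it is invariant under dilation about a vertex.

The proof of Theorem~\ref{thm:hessian} is taken from a recent argument of
L.~Wang \cite{W}.  He showed that
\(\det D^2u=\exp\{-a\cdot Du+b\cdot x-c_0\}\) has no entire convex solution
when \(a\ne0\) and \(a\cdot b=0\), by applying the maximum principle to
\(-(u_{aa})^{-\theta}-\eps u\).  The negative power is bounded above, and the
potential replaces a distance function, so completeness is not needed.  The
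Bochner identity leaves one third derivative uncontrolled, and the
first-order condition at the maximum point removes it.  We apply this device
to the quotient \(\Phi_{\nu\nu}/\ell(D\Phi)\).

Combined with an entropy monotonicity in the spirit of Perelman \cite{Pe},
Theorem~\ref{thm:hessian} gives compactness of the dilations of \(\Phi\) at
the vertex.  A second penalized maximum principle makes the convergence
smooth up to the facets.  Separation of variables then gives
\eqref{eq:expansion}.  To determine the sign of \(c\), we use a variant of
two-point rearrangement, for which see \cite{BS}, and a barrier.

Section~\ref{sec:hessian} collects the known facts that we use and proves
Theorem~\ref{thm:hessian}.  Section~\ref{sec:cone} identifies the tangent
cone at the vertex.  Theorems~\ref{thm:vertex} and~\ref{thm:main} are proved
in Section~\ref{sec:curvature}.

\section{The directional Hessian estimate}\label{sec:hessian}

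We write \(\psi^*\) for the Legendre transform of \(\psi\).  Parts (i) and
(ii) of the next statement are proved in \cite{BB,CK}, and part (iii) follows
from \cite[Proposition~2.1]{Kl}.

\begin{prop}\label{prop:known}
Let \(K\subset\R^n\) be a convex body with barycenter at the origin.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Equation \eqref{eq:KE} has a smooth solution \(\Phi\), unique up to
translation.
\item Among convex \(\psi:\R^n\to\R\) with \(\psi^*\) bounded on \(K\), the
functional
\[
        \mathcal I(\psi)=\log\int_{\R^n}e^{-\psi}\,dx-\frac1{|K|}\int_K\psi^*\,dy
\]
is maximized exactly by the translates of \(\Phi\) plus constants.
\item If centered bodies \(K_j\) converge to \(K\) in the Hausdorff metric,
then suitable translates of the solutions \(\Phi_j\) converge to \(\Phi\)
locally uniformly.
\end{enumerate}
\end{prop}

We also need a standard variant of Morrey's lemma.

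\begin{lem}\label{lem:loglip}
Let \(G\subset\R^n\) be a convex body, and let \(f\in C^1(\inter G)\) satisfy
\(\int_Ge^{\delta|Df|}\le M\), where \(\delta>0\).  Then
\[
        |f(y)-f(y')|\le C|y-y'|\log\bigl(2+|y-y'|^{-1}\bigr),
        \qquad C=C(G,\delta,M).
\]
\end{lem}

\begin{proof}
For \(y\in G\) and \(\rho\le\operatorname{diam}G\), the convex set
\(G\cap B_\rho(y)\) has volume at least \(c\rho^n\).  By Jensen's inequality,
the mean of \(|Df|\) on it is at most \(C\log(2+1/\rho)\).  Apply the
Poincar\'e inequality on these sets and sum over dyadic radii
\(\rho\le2|y-y'|\).
\end{proof}

Since \(0\in\inter K\), we have \(\Phi\ge c|x|-C\).  Hence
\[
        \int_Ke^{\delta|D\Phi^*|}\,dy=\int_{\R^n}e^{\delta|x|-\Phi}\,dx<\infty
\]
for small \(\delta\), and \(\Phi^*\) is continuous on \(K\).

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
We may assume \(\nu\ne0\).  Regard \(\ell=\beta+\Phi_\nu\) as a function of
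\(x\); it is positive and bounded.  Norms and gradients are taken with respect
to \(h\).  Set
\[
        \cL=\Phi^{ij}\partial_{ij},
        \quad P=\Phi_{\nu\nu},
        \quad T_{ij}=\Phi_{ij\nu},
        \quad Q=P/\ell.
\]
Differentiating \(\log\det D^2\Phi=-\Phi\) once and twice along \(\nu\) gives
\[
        \cL\ell=\beta-\ell,\qquad \cL P=|T|^2-P.
\]
At a given point take an \(h\)-orthonormal basis with \(\nu=\sqrt P\,e_1\).
There \(\ell_i=\sqrt P\,\delta_{1i}\) and \(P_i=\sqrt P\,T_{1i}\).  Therefore
\[
        \cL\log Q
        =\frac{|T|^2-\sum_iT_{1i}^2}{P}+\frac{Q-\beta}{\ell}
        \ge\frac1P\sum_{i>1}T_{1i}^2+\frac{Q-\beta}{\ell},
\]
while
\[
        |\nabla\log Q|^2
        =\frac1P\sum_{i>1}T_{1i}^2+\frac{(\partial_\nu\log Q)^2}{P}.
\]
It follows that
\begin{equation}\label{eq:negative-power}
\begin{aligned}
        \cL(-Q^{-1/2})
        &=\tfrac12Q^{-1/2}\bigl(\cL\log Q-\tfrac12|\nabla\log Q|^2\bigr)\\
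        &\ge\tfrac12Q^{-1/2}
        \Bigl(\frac{Q-\beta}{\ell}-\frac{(\partial_\nu\log Q)^2}{2P}\Bigr).
\end{aligned}
\end{equation}

For \(\eps>0\), the function \(-Q^{-1/2}-\eps\Phi\) tends to \(-\infty\) at
infinity.  Let \(x_\eps\) be a maximum point.  At \(x_\eps\) we have
\[
        \partial_\nu\log Q=2\eps Q^{1/2}\Phi_\nu,
        \qquad
        \cL(-Q^{-1/2})\le\eps\cL\Phi=n\eps.
\]
Substituting in \eqref{eq:negative-power}, we get
\[
        Q-\beta\le2\eps^2\Phi_\nu^2+2n\eps\,\ell\,Q^{1/2}
        \quad\text{at }x_\eps.
\]
Both \(\Phi_\nu\) and \(\ell\) are bounded, so
\(\limsup_{\eps\to0}Q(x_\eps)\le\beta\).  For any fixed \(x\), maximality
gives
\[
        -Q(x)^{-1/2}\le-Q(x_\eps)^{-1/2}+\eps\bigl(\Phi(x)-\min\Phi\bigr).
\]
Letting \(\eps\to0\) yields \(Q(x)\le\beta\).
\end{proof}

\section{The tangent cone at the vertex}\label{sec:cone}

In this section \(n=3\) and \(\Omega\) satisfies (A).  By convexity,
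\(\Omega\subset\cC\).  Translate \(\Phi\) so that its minimum point lies on the
\(x_0\)-axis.  Then \(\Phi\circ\iota=\Phi\) by uniqueness.  Put
\[
        u=\Phi+b\cdot x,\qquad v=u^*.
\]
The function \(v\) is continuous on \(\Omega\), and \(\inf u=-v(0)\).  After a
further translation along the axis we have \(v(0)=0\), so \(u>0\).

Let \(\xi=(3,0,0)\).  For \(s\ge1\) define
\[
        U_s(x)=s\,u(x-\xi\log s),
        \qquad
        V_s(y)=U_s^*(y)=s\,v(y/s)+3t\log s.
\]
Then \(y=DU_s(x)\) maps \(\R^3\) diffeomorphically onto \(\inter(s\Omega)\),
and
\begin{equation}\label{eq:scaled}
        \det D^2U_s=e^{b\cdot x-U_s/s}.
\end{equation}
We write \(\widehat U_s=y\cdot DV_s-V_s\) for \(U_s\) regarded as a function of
\(y\).  Note that
\begin{equation}\label{eq:Vdot}
        s\,\partial_sV_s=3t-\widehat U_s.
\end{equation}
Theorem~\ref{thm:hessian} gives
\begin{equation}\label{eq:directional}
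        \partial_\nu^2U_s\le\nu\cdot y
        \quad\text{for }\nu=(1,\pm1,0),\ (1,0,\pm1),\ (1,0,0).
\end{equation}
Adding the first four of these inequalities, we obtain
\begin{equation}\label{eq:uniform-convexity}
        D^2U_s\le2t\,I,\qquad D^2V_s\ge(2t)^{-1}I.
\end{equation}

The expected limit is \(U_\infty=3r\), with \(r\) as in \eqref{eq:rz}.  Direct
computation gives
\begin{equation}\label{eq:model}
\begin{gathered}
        DU_\infty=(r,rz_1,rz_2),
        \qquad
        \det D^2U_\infty=e^{b\cdot x},\\
        D^2U_\infty=\frac3r\,dr^2+\sum_{i=1}^2\frac{2r}{1-z_i^2}\,dz_i^2.
\end{gathered}
\end{equation}
Set \(V_\infty=U_\infty^*\).

\subsection{Entropy}

Let \(Z(s)=\int e^{b\cdot x-U_s}\,dx\), and let \(\mu_s\) be the image of the
probability measure \(Z(s)^{-1}e^{b\cdot x-U_s}\,dx\) under \(DU_s\).  By
\eqref{eq:scaled},
\[
        d\mu_s=Z(s)^{-1}e^{-(1-1/s)\widehat U_s}\,dy\quad\text{on }s\Omega.
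\]
Since \(DU_s\) and \(D^2U_s\) are bounded for each \(s\), we may integrate by
parts in \(x\).  This gives
\begin{equation}\label{eq:moments}
\begin{gathered}
        \int y\,d\mu_s=b,
        \qquad
        \int DV_s\cdot(y-b)\,d\mu_s=3,\\
        \int(t-1)^2\,d\mu_s=\int\partial_{x_0}^2U_s\,d\mu_s\le\int t\,d\mu_s=1,
\end{gathered}
\end{equation}
where the inequality is \eqref{eq:directional}.  Let
\(d\mu_\infty=Z_\infty^{-1}e^{-3t}\,dy\) be the exponential probability measure
on \(\cC\), and define
\[
        \lambda(s)=\log\frac{Z(s)}{Z_\infty},
        \qquad
        \cH(s)=\int\log\frac{d\mu_s}{d\mu_\infty}\,d\mu_s\ge0.
\]

\begin{lem}\label{lem:entropy}
The function \(\cH\) is nonincreasing on \((1,\infty)\).  If \(\cH_\infty\) is
its limit at infinity, then \(\lambda(s)\to-\cH_\infty\).
\end{lem}

\begin{proof}
We have \(Z(s)=s^3\int e^{b\cdot x-su}\,dx\).  Let \(\mathbb E\) and \(\Var\)
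refer to the probability measure proportional to \(e^{b\cdot x-su}\,dx\).  Then
\(\lambda'=3/s-\mathbb Eu\) and \(\lambda''=-3/s^2+\Var u\).  Using
\(\int t\,d\mu_s=1\), we find
\begin{equation}\label{eq:H}
        \cH=(s-1)\lambda'-\lambda+\frac3s,
        \qquad
        \cH'=(s-1)\Var u-\frac3s.
\end{equation}
The Brascamp--Lieb inequality \cite{BL} gives
\(\Var u\le s^{-1}\mathbb E(u^{ij}u_iu_j)\).  In the variable
\(y=Du\in\Omega\), the measure is proportional to
\(e^{-(s-1)\widehat U_1}\,dy\), and \(u^{ij}u_iu_j=y\cdot D\widehat U_1\).
Integrate by parts along each ray from the origin.  The outer boundary term has
a favorable sign, and we obtain
\[
        (s-1)\,\mathbb E(u^{ij}u_iu_j)\le3.
\]
Hence \(\cH'\le0\).

Because \(\inf u=0\), we have \(\lambda(s)/s\to0\).  The first identity in
\eqref{eq:H} can therefore be integrated from infinity:
\[
        \lambda(s)=-(s-1)\int_s^\infty\frac{\cH(\rho)-3/\rho}{(\rho-1)^2}\,d\rho.
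\]
The right-hand side tends to \(-\cH_\infty\).
\end{proof}

\subsection{Compactness and the limit}

\begin{lem}\label{lem:compactness}
For each \(R\ge1\) there is \(C_R\) such that, for all sufficiently large
\(s\),
\begin{equation}\label{eq:modulus}
        |V_s(y)-V_s(y')|\le C_R|y-y'|\log\bigl(2+|y-y'|^{-1}\bigr)
        \quad\text{on }\cC_R.
\end{equation}
\end{lem}

\begin{proof}
Let \(s\ge2\).  By \eqref{eq:moments} and Lemma~\ref{lem:entropy}, the measures
\(\mu_s\) have bounded second moments and bounded entropy relative to
\(\mu_\infty\).  They form a tight family, and every weak limit is absolutely
continuous with barycenter \(b\).  Such a limit charges each open half-space
bounded by a plane through \(b\).  Hence there is \(\delta\in(0,1)\) with
\begin{equation}\label{eq:halfspace}
        \mu_s\{e\cdot(y-b)>\delta\}\ge\delta
        \quad\text{for all }|e|=1,\ s\ge2.
\end{equation}

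By symmetry, \(DV_s(b)=(m,0,0)\) for some \(m=m(s)\).  Set
\[
        W=V_s-V_s(b)-m(t-1)\ge0.
\]
Convexity and \eqref{eq:moments} give \(\int W\,d\mu_s\le3\).  Thus the convex
set \(\{W\le6/\delta\}\) meets every half-space in \eqref{eq:halfspace}, and so
it contains \(B_\delta(b)\).  Consequently
\[
        W^*(x)\ge b\cdot x+\delta|x|-6/\delta.
\]
On the other hand, \(W^*(0)=0\) and \(DW^*(0)=b\).  By
\eqref{eq:uniform-convexity}, the function \(t=\partial_{x_0}W^*\) satisfies
\(|Dt|\le2t\), so \(W^*\le C\) on the unit ball.  Now
\[
        U_s(x)=W^*\bigl(x-(m,0,0)\bigr)+m-V_s(b),
        \qquad
        Z(s)=e^{V_s(b)}\int e^{b\cdot x-W^*}\,dx.
\]
Since \(\lambda\) is bounded on \([2,\infty)\), it follows that
\(|V_s(b)|\le C\).  The inequality \(W(0)\ge0\) gives \(m\ge V_s(b)\).
Evaluating \eqref{eq:scaled} and \eqref{eq:uniform-convexity} at \(y=b\) gives
\(m-(m-V_s(b))/s\le\log8\).  Hence \(|m|\le C\), and
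\begin{equation}\label{eq:lower}
        U_s(x)\ge b\cdot x+\delta|x|-C,
        \qquad
        V_s(y)\ge-C(1+t).
\end{equation}

Put \(S=8R/\delta\), and take \(s\ge2S\) so large that
\(\cC_R\subset s\Omega\).  Since \(U_s(x)=S\,U_{s/S}(x-\xi\log S)\), the first
bound in \eqref{eq:lower} gives \(U_s/S\ge b\cdot x+\delta|x|-C_R\).  By
\eqref{eq:scaled}, \(dy\le e^{b\cdot x}\,dx\).  Therefore
\[
        \int_{s\Omega}e^{\frac\delta2|DV_s|-\widehat U_s/S}\,dy
        \le\int_{\R^3}e^{C_R-\frac\delta2|x|}\,dx.
\]
On \(\cC_R\), the second bound in \eqref{eq:lower} gives
\(\widehat U_s\le2R|DV_s|+C_R\).  We conclude that
\(\int_{\cC_R}e^{\delta|DV_s|/4}\le C_R\), and Lemma~\ref{lem:loglip} applies.
\end{proof}

\begin{prop}\label{prop:C0}
As \(s\to\infty\), \(V_s\to V_\infty\) uniformly on each \(\cC_R\).  Moreover,
\(U_s\to U_\infty\) and \(DU_s\to DU_\infty\) uniformly on each set
\(\{r\le R\}\).
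\end{prop}

\begin{proof}
We first show that \(\cH_\infty=0\).  Let \(a_R=\mu_\infty(\cC_R)\), and let
\(\mu^R\) be the normalized restriction of \(\mu_\infty\) to \(\cC_R\).  For
large \(s\), we have \(Z(s)\ge\int_{\cC_R}e^{-\widehat U_s}\,dy\).  Jensen's
inequality then gives
\[
        \lambda(s)\ge\log a_R+\int(3t-\widehat U_s)\,d\mu^R.
\]
Average this with respect to \(ds/s\) over \([s_1,s_2]\), and let
\(s_2\to\infty\).  Since \(V_s(0)=0\), Lemma~\ref{lem:compactness} bounds
\(V_s\) on \(\cC_R\).  By \eqref{eq:Vdot}, the average of the last term tends
to zero.  Thus \(-\cH_\infty\ge\log a_R\) for every \(R\), and
\(\cH_\infty=0\).  In particular \(\lambda(s)\to0\), and
\(\mu_s\to\mu_\infty\) in total variation by Pinsker's inequality.

By Lemma~\ref{lem:compactness}, any sequence \(s\to\infty\) has a subsequence
along which \(V_s\to V\) uniformly on each \(\cC_R\).  On compact subsets of
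\(\inter\cC\) the gradients are bounded.  There \eqref{eq:scaled} bounds
\(\det D^2V_s\) from above, and \eqref{eq:uniform-convexity} makes the equation
uniformly elliptic.  The Evans--Krylov and Schauder estimates show that the
convergence is smooth in \(\inter\cC\).  Passing to the limit in
\eqref{eq:scaled} and in the densities of \(\mu_s\), we get
\[
        \det D^2V=e^{-\partial_tV},
        \qquad
        y\cdot DV-V=3t.
\]
The second equation says that \(V=3t\log t+t\,f(z)\) with \(z=(y_1,y_2)/t\).
Here \(f\) is even and continuous on \([-1,1]^2\).  The first equation becomes
\[
        \det D^2f=\tfrac13\,e^{z\cdot Df-f-3}.
\]
By \eqref{eq:directional}, \(\det D^2f\to\infty\) at the boundary of the
square, so \(|Df|\to\infty\) there.  Hence \(f^*-3-\log3\) is an entire even
solution of \eqref{eq:KE} for the square.  Proposition~\ref{prop:known}(i)
determines it uniquely.  By \eqref{eq:model}, \(V_\infty\) has the same form
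and properties, and therefore \(V=V_\infty\).

Finally, let \(r(x)\le R\).  The function \(V_\infty(y)-x\cdot y\) has its
minimum at \(DU_\infty(x)\in\cC_R\), and its Hessian is at least
\((4R)^{-1}I\) on \(\cC_{2R}\).  The convex function \(V_s(y)-x\cdot y\) is
uniformly close to it on \(\cC_{2R}\).  So their minimum points and minimum
values are close, uniformly in \(x\).
\end{proof}

\subsection{Estimates up to the facets}

Introduce the coordinates
\[
        p=(t+y_1,\ t+y_2,\ t),
        \qquad
        q=(x_1,\ x_2,\ x_0-x_1-x_2).
\]
They are dual to each other, the change of variables is unimodular, and
\(b\cdot x=q_1+q_2+q_3\).  Let \(\cC'=\cC\cap\{y_1<t,\ y_2<t\}\).  This is a
relatively open subset of \(\cC\) whose only facets are \(\{p_1=0\}\) and
\(\{p_2=0\}\).  In this subsection, subscripts on \(U=U_s\) denote derivatives
in \(q\).  Thus \(p_j=U_j\), and \eqref{eq:directional} reads
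\begin{equation}\label{eq:Ujj}
        U_{jj}\le p_j,\qquad j=1,2,3.
\end{equation}

\begin{lem}\label{lem:facet}
Let \(G\subset\cC'\) be compact.  There is \(C\) such that, for all large
\(s\),
\[
        |q_j-\log p_j|\le C
        \quad\text{on }G\cap\inter\cC,\qquad j=1,2,3,
\]
where \(q=D_pV_s\).
\end{lem}

\begin{proof}
The functions \(V_s\) are convex and locally uniformly bounded.  Hence \(q_j\)
is bounded near any point of \(\cC'\) at which \(p_j>0\).  This covers
\(j=3\).  For \(j=1,2\) we have
\(\partial_{p_j}q_j\ge1/U_{jj}\ge1/p_j\).  Integrating over a segment of fixed
length in the \(p_j\)-direction gives
\begin{equation}\label{eq:q-upper}
        q_j\le\log p_j+C.
\end{equation}
By symmetry, it remains to bound \(\log p_1-q_1\) from above near a point
\(p^*\in\cC'\) with \(p_1^*=0\).

Let \(\eta=\rho^2-|p-p^*|^2\), where \(\rho\le1\) is so small that
\(\{\eta\ge0,\ p_1\ge0,\ p_2\ge0\}\subset\cC'\).  With
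\(\cL=U^{jk}\partial_{q_j}\partial_{q_k}\), equation \eqref{eq:scaled} gives
\[
        \cL p_j=1-p_j/s,\qquad \cL q_j=0.
\]
Put \(P=U_{11}\).  By \eqref{eq:Ujj},
\begin{equation}\label{eq:cutoff}
        \cL\log\eta\ge-C\eta^{-2},
        \qquad
        |\partial_{q_1}\eta|\le C\sqrt P.
\end{equation}
For small \(\eps>0\), set \(\tau=p_1-\eps\) and \(\kappa=1-\eps/s\ge1/2\), so
that \(\cL\tau=\kappa-\tau/s\).  Consider
\[
        F=\psi(\tau)-\kappa q_1+\eps q_2+m\log\eta,
        \qquad
        \psi(\tau)=\log\tau+\tau^{1/4},
\]
on the set \(\{\tau>0,\ p_2>0,\ \eta>0\}\).  The constant \(m>0\) will be
chosen below.  On this set \(q_1\) is bounded below by a constant depending on
\(\eps\).  Together with \eqref{eq:q-upper} for \(j=2\), this shows that
\(F\to-\infty\) at the boundary.  We compute at an interior maximum point.

The condition \(\partial_{q_1}F=0\) gives
\[
        \psi'P=\kappa+e,\qquad |e|\le Cm\sqrt P/\eta.
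\]
Since \(\psi'\ge1/\tau\), we have \(P\le\tau(1+|e|)\), and hence
\[
        |e|\le C_m\bigl(\tau^{1/2}\eta^{-1}+\tau\eta^{-2}\bigr).
\]
Also \(\psi''\ge-\psi'/\tau\), so
\[
        \cL\psi(\tau)
        \ge\psi'\Bigl(\kappa-\frac\tau s\Bigr)-\frac{\kappa+e}{\tau}
        \ge\frac18\tau^{-3/4}-2-\frac{|e|}{\tau}.
\]
Now \(\cL F\le0\) and \eqref{eq:cutoff} imply
\[
        \tau^{-3/4}\le C_m\bigl(\tau^{-1/2}\eta^{-1}+\eta^{-2}\bigr),
        \qquad\text{so}\qquad
        \tau\ge c_m\eta^4.
\]
By convexity and \eqref{eq:modulus},
\[
        -q_1\le\frac{V_s(p-\tau e_1)-V_s(p)}{\tau}\le C_0\log(2+1/\tau),
\]
with \(C_0\) independent of \(m\), \(\eps\) and \(s\).  Thus
\(\max F\le C_m+(m-4C_0)\log\eta\).  Choose \(m=4C_0\) and let \(\eps\to0\).
This bounds \(\log p_1-q_1\) from above near \(p^*\).
\end{proof}

Let \(Y\) be the total space of
\(\mathcal O(-2,-2)\to\mathbb P^1\times\mathbb P^1\) with the zero section
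removed.  It is covered by four charts \(\C^2\times\C^*\).  In one of them,
with coordinates \(w\), put \(q_j=\log|w_j|^2\).  Functions of \(x\) then
become torus-invariant functions on the open orbit of \(Y\), and
\[
        r^3=\tfrac34|w_3|^2(1+|w_1|^2)^2(1+|w_2|^2)^2,
        \qquad
        z_i=\frac{|w_i|^2-1}{|w_i|^2+1}.
\]
Thus \(r,z_1,z_2\) are smooth on \(Y\), the map \(r:Y\to(0,\infty)\) is
proper, and \(i\partial\bar\partial U_\infty\) is a K\"ahler cone metric.  The
reflections \(x_i\mapsto-x_i\), \(i=1,2\), lift to automorphisms of \(Y\) that
permute the four charts.

\begin{prop}\label{prop:smooth}
On each relatively compact open subset of \(Y\), the function \(U_s\) extends
smoothly for large \(s\), and \(U_s\to U_\infty\) in \(C^\infty\).
\end{prop}

\begin{proof}
The same argument applies in each chart, so we work on a compact subset of the
chart above.  By Proposition~\ref{prop:C0}, \(DU_s\) maps its part in the open
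orbit into a fixed compact subset of \(\cC'\).  Lemma~\ref{lem:facet} gives
\(p_j\le C|w_j|^2\), and \eqref{eq:Ujj} gives \(|U_{jk}|\le C|w_j||w_k|\).  We
have
\[
        w_j\partial_{w_j}U=p_j,
        \quad
        w_j\bar w_k\partial_{w_j}\partial_{\bar w_k}U=U_{jk},
        \quad
        w_jw_k\partial_{w_j}\partial_{w_k}U=U_{jk}-\delta_{jk}p_j.
\]
So \(U_s\) extends across \(\{w_1w_2=0\}\) with a uniform \(C^{1,1}\) bound.
Equation \eqref{eq:scaled} becomes
\[
        \log\det(\partial_{w_j}\partial_{\bar w_k}U_s)=-U_s/s
        \quad\text{almost everywhere}.
\]
The complex Hessians therefore lie in a fixed compact set of positive
matrices.  On this set \(\log\det\) agrees with a concave uniformly elliptic
operator on real symmetric matrices, and a \(C^{1,1}\) solution is a viscosity
solution.  The Evans--Krylov--Caffarelli theorem
\cite[Theorems~6.6 and~8.1]{CC} gives a uniform \(C^{2,\alpha}\) bound; this
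reduction is due to Y.~Wang \cite{YW}.  Schauder estimates and
Proposition~\ref{prop:C0} finish the proof.
\end{proof}

\section{Curvature at the vertex}\label{sec:curvature}

We keep the notation of Section~\ref{sec:cone} and put
\[
        \varphi=u-U_\infty.
\]
Translation by \(\xi\log\rho\) lifts to the dilation \(r\mapsto\rho r\) of
\(Y\).  Let \(\|\psi\|_{k,\rho}\) be the \(C^k\) norm on
\(\{1/2\le r\le2\}\) of the pullback of \(\psi\) by this dilation.  We write
\(\psi=O_\infty(r^a)\) if \(\|\psi\|_{k,\rho}\le C_k\rho^a\) for every \(k\)
and all small \(\rho\).  Proposition~\ref{prop:smooth} says that \(\varphi\) is
smooth on \(\{r<r_0\}\subset Y\) for some \(r_0>0\), and that
\begin{equation}\label{eq:small}
        \|\varphi\|_{k,\rho}=o(\rho)\quad\text{for every }k.
\end{equation}

\subsection{The expansion}

The operator \(\cL_\infty=U_\infty^{ij}\partial_{ij}\) is the complex Laplacian
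of the cone.  It is symmetric with respect to the measure \(r^2\,dr\,dz\).
With \(\cE=r\partial_r=\partial_\xi\), formula \eqref{eq:model} gives
\begin{equation}\label{eq:laplacian}
        3r\cL_\infty=\cE^2+2\cE-\mathcal A,
        \qquad
        \mathcal A=-\frac32\sum_{i=1}^2
        \partial_{z_i}\bigl((1-z_i^2)\partial_{z_i}\bigr).
\end{equation}
The eigenfunctions of \(\mathcal A\) in \(L^2([-1,1]^2)\) are the products of
Legendre polynomials of degrees \(j\) and \(k\), with eigenvalues
\(\frac32(j(j+1)+k(k+1))\).  Since \(\varphi\) is even in \(z\), only terms
with \(j+k\) even occur in it.  Their eigenvalues are \(0\) for the constants,
\(6=\gamma(\gamma+2)\) for \(z_1z_2\), and at least \(9\) otherwise.

\begin{prop}\label{prop:expansion}
There is \(c\in\R\) such that \(\varphi=c\,r^\gamma z_1z_2+O_\infty(r^2)\).
\end{prop}

\begin{proof}
The equation for \(u\) is
\(\log\det D^2(U_\infty+\varphi)-\log\det D^2U_\infty=-u\).  We expand it in
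the complex charts and use \eqref{eq:small}.  This gives
\begin{equation}\label{eq:remainder}
        (\cE^2+2\cE-\mathcal A)\varphi=\cR,
        \qquad
        \|\cR\|_{k,\rho}\le C_k\bigl(\rho^2+\rho^{-1}\|\varphi\|_{k+2,\rho}^2\bigr).
\end{equation}
The equation can also be read as a linear elliptic equation for \(\varphi\)
with right-hand side \(-u\).  Its rescaled coefficients converge smoothly to
those of \(\cL_\infty\).  Write \(\|\cdot\|\) for the \(L^2\) norm in \(z\) at
fixed \(r\), and \(N(r)=\|\varphi\|\).  Interior estimates give
\begin{equation}\label{eq:interior}
        \|\varphi\|_{k,\rho}
        \le C_k\Bigl(\rho^2+\sup_{\rho/4\le r\le4\rho}N(r)\Bigr).
\end{equation}
If \(\psi\) is the projection of \(\varphi\) onto eigenvalues at least
\(\Lambda\), then \eqref{eq:remainder} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:ODI}
        (\cE^2+2\cE-\Lambda)\|\psi\|\ge-\|\cR\|
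        \quad\text{wherever }\|\psi\|>0.
\end{equation}

We first show that \(\varphi=O_\infty(r^{3/2})\).  For \(\eps>0\) and small
\(r_1\), let
\[
        \omega=r^{3/2}+\eps r,
        \qquad
        M=\sup_{r\le r_1}\frac N\omega,
        \qquad
        B=\sup_{r\le r_1}\frac{\|\cR\|}\omega.
\]
Both suprema are finite by \eqref{eq:small}.  Let \(\varphi_0(r)\) be the mean
of \(\varphi\) in \(z\).  Since \((\cE^2+2\cE-6)\omega\le-\frac34\omega\), the
maximum principle applied to \eqref{eq:ODI} with \(\Lambda=6\) gives
\[
        \|\varphi-\varphi_0\|
        \le\bigl(\tfrac43B+r_1^{-3/2}N(r_1)\bigr)\omega
        \quad\text{on }(0,r_1].
\]
The mean satisfies \(|\cE(r^2\cE\varphi_0)|\le CBr^2\omega\), and both
\(\varphi_0\) and \(\cE\varphi_0\) vanish in the limit \(r\to0\).  Integrating
twice gives \(|\varphi_0|\le CB\omega\).  Thus \(M\le CB+C(r_1)\).  On the
other hand, \eqref{eq:small}, \eqref{eq:remainder} and \eqref{eq:interior} give
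\(B\le\theta(r_1)M+C(r_1)\), where \(\theta(r_1)\to0\) as \(r_1\to0\).  None of
these constants depends on \(\eps\).  Fix \(r_1\) small, absorb, and let
\(\eps\to0\).  We obtain \(N\le Cr^{3/2}\), and \eqref{eq:interior} proves the
claim.

Now \eqref{eq:remainder} gives \(\cR=O_\infty(r^2)\).  Write
\[
        \varphi=\varphi_0(r)+\varphi_1(r)z_1z_2+\varphi_2,
\]
where \(\varphi_2\) involves only eigenvalues at least \(9\).  As before,
\(\varphi_0=O(r^2)\).  Since \((\cE^2+2\cE-9)r^2=-r^2\), inequality
\eqref{eq:ODI} gives \(\|\varphi_2\|=O(r^2)\).  The function \(\varphi_1\) is
bounded and satisfies
\[
        (\cE-\gamma)(\cE+2+\gamma)\varphi_1=O(r^2).
\]
As \(\gamma<2\), variation of constants gives
\(\varphi_1=c\,r^\gamma+O(r^2)\).  The function \(r^\gamma z_1z_2\) is
\(\cL_\infty\)-harmonic, so interior estimates upgrade the \(L^2\) bound on
\(\varphi-c\,r^\gamma z_1z_2\) to \(O_\infty(r^2)\).
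\end{proof}

\subsection{The sign of the coefficient}

Assume now that (B) holds, and set
\[
        \chi=u-u\circ\sigma.
\]
The functions \(u\) and \(u\circ\sigma\) solve the same equation.  Integrating
the derivative of \(\log\det\) along the segment between them gives
\begin{equation}\label{eq:chi}
        \bar\cL\chi=-\chi,
        \qquad
        \bar\cL=\Bigl(\int_0^1
        \bigl(D^2(u-\theta\chi)\bigr)^{-1}\,d\theta\Bigr)^{ij}\partial_{ij}.
\end{equation}

\begin{lem}\label{lem:polarization}
We have \(\chi>0\) on \(\{x_1x_2>0\}\).
\end{lem}

\begin{proof}
By \(\iota\)-invariance, \(\chi=0\) on \(\{x_1x_2=0\}\).  Hence
\[
        \tilde u=
        \begin{cases}
        \max\{u,u\circ\sigma\}&\text{on }\{x_1x_2\ge0\},\\
        \min\{u,u\circ\sigma\}&\text{on }\{x_1x_2\le0\}
        \end{cases}
\]
is continuous and \(\iota\)-invariant.  It satisfies
\(\int e^{b\cdot x-\tilde u}=\int e^{b\cdot x-u}\).  Let
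\(\tilde v=\tilde u^*\).

Fix \(y\) with \(y_1,y_2\ge0\).  For \(x\) with \(x_1,x_2\ge0\), put
\(u_+=u(x)\), \(u_-=u(\sigma x)\), and
\[
        A=x_0t+x_1y_1+x_2y_2,
        \qquad
        B=x_0t+|x_1y_1-x_2y_2|\le A.
\]
Taking suprema over such \(x\), we have
\[
        v(y)=\sup\max\{A-u_+,B-u_-\},
        \qquad
        v(\sigma y)=\sup\max\{A-u_-,B-u_+\}.
\]
The same formulas hold for \(\tilde v\), with \(u_+\) replaced by
\(\max u_\pm\) and \(u_-\) by \(\min u_\pm\).  Therefore
\[
        \tilde v(y)\le\min\{v(y),v(\sigma y)\},
        \qquad
        \tilde v(\sigma y)=\max\{v(y),v(\sigma y)\}.
\]
By (B), \(\sigma y\in\Omega\) implies \(y\in\Omega\).  If both points lie in
\(\Omega\), we get \(\tilde v(y)+\tilde v(\sigma y)\le v(y)+v(\sigma y)\).  If
only \(y\) does, we get \(\tilde v(y)\le v(y)\).  So \(\tilde v\) is bounded on
\(\Omega\), and
\[
        \int_\Omega\tilde v\le\int_\Omega v.
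\]

The convex envelope \(\tilde u^{**}\le\tilde u\) has Legendre transform
\(\tilde v\).  Hence
\(\mathcal I(\tilde u^{**}-b\cdot x)\ge\mathcal I(\Phi)\), with strict
inequality unless \(\tilde u^{**}=\tilde u\).  By
Proposition~\ref{prop:known}(ii), \(\tilde u-b\cdot x\) is a translate of
\(\Phi\) plus a constant.  Both \(\tilde u-b\cdot x\) and \(\Phi\) are
\(\iota\)-invariant, so their minimum points lie on the \(x_0\)-axis.  They
agree on this axis, and therefore they coincide.  Thus \(\tilde u=u\), that is,
\(\chi\ge0\) on \(\{x_1x_2\ge0\}\).

By \eqref{eq:chi} and the strong maximum principle, \(\chi\) is either positive
or identically zero on \(\{x_1>0,\ x_2>0\}\).  In the second case the
symmetries give \(u=u\circ\sigma\) everywhere.  Then \(\sigma\Omega=\Omega\),
contrary to (B).
\end{proof}

\begin{prop}\label{prop:sign}
Under \textnormal{(B)}, the constant in Proposition~\ref{prop:expansion} is
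positive.
\end{prop}

\begin{proof}
For small \(r\), the operator \(\bar\cL\) extends to \(Y\) as a smooth elliptic
operator of the form \(a^{j\bar k}\partial_{w_j}\partial_{\bar w_k}\).  By
\eqref{eq:small}, its rescaled coefficients converge to those of
\(\cL_\infty\).  Lemma~\ref{lem:polarization} and the strong maximum principle
give \(\chi>0\) on the part of \(Y\) where \(z_1z_2>0\) and \(r\) is small.

Put \(\varpi=z_1z_2\) and \(\zeta=\varpi-\frac1{50}\).  On \(\{\zeta>0\}\)
define
\[
        \Psi=r^{1.9}\zeta^{1.1}.
\]
We use \eqref{eq:laplacian} together with
\[
        \tfrac12\bigl((1-z_1^2)z_2^2+(1-z_2^2)z_1^2\bigr)\ge\varpi(1-\varpi).
\]
This gives
\[
\begin{aligned}
        r^{-0.9}\zeta^{0.9}\,\cL_\infty\Psi
        &\ge2.47\,\zeta^2-2.2\,\zeta\varpi+0.11\,\varpi(1-\varpi)\\
        &=0.27\,\zeta^2-0.044\,\zeta+0.11\,\varpi(1-\varpi).
\end{aligned}
\]
For \(\varpi\le1/2\), the last term is at least \(0.055\,\varpi\).  For
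\(\varpi\ge1/2\), we have \(0.27\,\zeta>0.12\).  So the right-hand side has a
positive lower bound.  The rescaled derivatives of \(\Psi\) up to second order
are at most \(Cr^{1.9}\zeta^{-0.9}\).  Hence \(\bar\cL\Psi>0\) on
\(\{\zeta>0,\ r\le r_1\}\) when \(r_1\) is small.

Choose \(\eps>0\) with \(\chi\ge\eps\Psi\) on the compact set
\(\{\zeta\ge0,\ r=r_1\}\).  The function \(\chi-\eps\Psi\) is nonnegative on
\(\{\zeta=0\}\) and tends to zero as \(r\to0\).  By \eqref{eq:chi}, it
satisfies \(\bar\cL(\chi-\eps\Psi)<0\), so it has no negative minimum.  Thus
\(\chi\ge\eps\Psi\).  Proposition~\ref{prop:expansion} gives
\(\chi=2c\,r^\gamma z_1z_2+O(r^2)\), and the two are compatible only if
\(c>0\).
\end{proof}

\subsection{The Ricci tensor}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
In view of Propositions~\ref{prop:expansion} and~\ref{prop:sign}, only
\eqref{eq:ricci-rate} remains.  The Ricci tensor of the Hessian metric
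\(h=D^2u\) is
\[
        R_{jk}=\tfrac14u^{pq}u^{lm}\bigl(u_{jpl}u_{kqm}-u_{jkp}u_{qlm}\bigr).
\]
With \(F=\log\det D^2u=b\cdot x-u\), and all norms taken in \(h\), this reads
\[
        4\Ric(\xi,\xi)=|D^2u_\xi|^2-\langle\nabla u_{\xi\xi},\nabla F\rangle.
\]
We have
\(u^{ij}u_{ij\xi}=\langle\nabla u_\xi,\nabla F\rangle=F_\xi=3-u_\xi\).
Consequently
\[
        |D^2u_\xi|^2=|D^2(u_\xi-u)|^2+3-2u_\xi,
\]
and we obtain the exact identity
\begin{equation}\label{eq:ricci-identity}
        4\Ric(\xi,\xi)
        =|D^2(u_\xi-u)|^2-u_\xi
        -\langle\nabla(u_{\xi\xi}-u_\xi),\nabla F\rangle.
\end{equation}

Let \((x_1,x_2)\) stay in a compact set.  Since \(\cE U_\infty=U_\infty\),
Proposition~\ref{prop:expansion} gives
\[
        u_\xi-u=O_\infty(r^\gamma),
        \qquad
        u_{\xi\xi}-u_\xi=c\,\gamma(\gamma-1)r^\gamma z_1z_2+O_\infty(r^2).
\]
The first two terms on the right of \eqref{eq:ricci-identity} are \(O(r)\),
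because \(2\gamma-2>1\).  In the last term we may replace \(h\) by
\(D^2U_\infty\) and \(F\) by \(b\cdot x\).  The resulting error is
\(O(r^{2\gamma-2})+O(r^\gamma)=O(r)\).  In the coordinates \(y=DU_\infty\), the
gradient of \(b\cdot x\) is \(\partial_t\), and
\(r^\gamma z_1z_2=t^{\gamma-2}y_1y_2\).  Therefore
\[
        4\Ric(\xi,\xi)
        =c\,\gamma(\gamma-1)(2-\gamma)\,r^{\gamma-1}z_1z_2+O(r).
\]
Divide by \(4h(\xi,\xi)=12r+O(r^\gamma)\).  Since \(2\gamma-3>0\), this gives
\eqref{eq:ricci-rate}.
\end{proof}

\begin{rem}
For the pyramid over a square and for the octahedron, the symmetry \(\sigma\)
forces \(c=0\).  The mechanism is also absent in dimension two.  There the
model at a vertex of a polygon is flat \(\C^2\), and its torus-invariant
homogeneous harmonic functions have integer degree in \(r=|w|^2\).  This is
consistent with the theorem of \cite{KK}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
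Consider the polytopes
\[
\begin{aligned}
        \Omega_3&=\cC\cap\{4t+|y_1-y_2|\le6\},\\
        \Omega_6&=\cC\cap\{|y_1|,|y_2|\le2-t\}
                  \cap\{|y_1+y_2|+2|y_1-y_2|\le2\}.
\end{aligned}
\]
The first is the bipyramid with tips \((1,1,-1)\) and \((1,-1,1)\) over the
triangle with vertices \(0\), \(\frac32(1,1,1)\) and \(\frac32(1,-1,-1)\).  The
centroid of the triangle and the midpoint of the tips are both \(b\).  In the
coordinates
\[
        \alpha_1=t-1,\qquad
        \alpha_2=\tfrac12(y_1+y_2),\qquad
        \alpha_3=\tfrac12(y_1-y_2),
\]
the second is
\[
        \{|\alpha_1|+|\alpha_2|+|\alpha_3|\le1,\ |\alpha_2|+2|\alpha_3|\le1\}.
\]
This is an unconditional bipyramid over an affinely regular hexagon.  Thus
\(\Omega_3-b\) and \(\Omega_6-b\) are linear images of the two bodies \(K_0\).

Both polytopes satisfy (A), and neither is \(\sigma\)-invariant.  If
\(y_1y_2\le0\), then \(|y_1+y_2|\le|y_1-y_2|\), and \(\sigma\) exchanges these
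two quantities.  So (B) holds as well.  Fix \(x_1,x_2>0\) and let
\(x_0\to-\infty\).  Then Theorem~\ref{thm:vertex} proves (i) for \(n=3\).  The
solution of \eqref{eq:KE} for a product of bodies is the sum of the solutions
for the factors.  Its metric is the product metric, and (i) follows for all
\(n\ge3\).

For (ii), let \(K\) be the product of the unconditional hexagonal bipyramid
with \([-1,1]^{n-3}\).  By (i), \(\Ric_h\le Mh\) fails at some point.
Approximate \(K\) by unconditional bodies \(K_j\) with smooth boundary of
positive Gauss curvature.  By Proposition~\ref{prop:known}(iii), we may assume
that \(\Phi_j\to\Phi\) locally uniformly.  Theorem~\ref{thm:hessian} bounds
\(D^2\Phi_j\) from above, and the equation then bounds it locally from below.
The Evans--Krylov and Schauder estimates make the convergence locally smooth.
Hence the inequality fails for \(K_j\) when \(j\) is large.
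\end{proof}

\end{document}
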